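\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\IP}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Abelian T-duality in elliptic cohomology\\
{\large $\SU(n)$-bundles, 7-flux and division polynomials}}
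\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological T-duality has been extended from circle bundles to $\SU(2)$-bundles \cite{BEM15}, to sphere bundles \cite{LSW,CHU} and to frame bundles \cite{Cav}. Over a general base the isomorphisms obtained in those papers are rational, and for sphere bundles Lind, Sati and Westerland showed that this is forced when the flux is a higher gerbe. We take the flux to be a class of degree 7 in connective K-theory and define T-duality for principal $\SU(n)$-bundles, for every $n\geq 2$. We construct a twist of the elliptic cohomology theory $\TMF_1(N)$ by this flux and prove that the T-duality transform is an isomorphism, over every base, if and only if $N$ does not divide $n$. The reason is that the determinant controlling the transform is the $n$th division polynomial. We then show that any cohomology theory with this duality has chromatic height at most two at the primes dividing $n$, and that there is no other restriction on the height.
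\end{abstract}

\noindent MSC classification 2020: 55N34, 55R10, 55N22, 19L50.\\
Subject classification: Algebraic Topology.

\tableofcontents

\section{Introduction}

Topological T-duality relates two circle bundles over a common base, each carrying a flux of degree 3, by trading the flux on one side for the Chern class on the other \cite{BEM04,BS}. Its main theorem comes at two levels. With real coefficients, dual spaces have the same twisted de Rham cohomology. Integrally, they have the same twisted K-theory. It is the second statement that sees torsion, and it singles out K-theory as the cohomology theory suited to the circle.

The first statement is by now well understood beyond the Abelian case. Bouwknegt, Evslin and Mathai proved it for $\SU(2)$-bundles with a flux of degree 7 \cite{BEM15}, and Lind, Sati and Westerland for odd sphere bundles \cite{LSW}. Cavalcanti, Heemskerk and Uribe allowed the two spheres to have different dimensions \cite{CHU}, and Cavalcanti went on to transgressive fibrations, which include the frame bundles of Hermitian vector bundles \cite{Cav}.

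The second statement has been harder to extend. There are isomorphisms in integral cohomology and in higher twisted K-theory for sphere bundles under restrictions on the base \cite{BEM15,MMS}. For arbitrary bases there is the isomorphism in periodic iterated algebraic K-theory of \cite{LSW}, on which the K-theoretical part of \cite{CHU} rests. That theory is rational, however, and it is proved in \cite{LSW} that so is every ring spectrum twisted by higher gerbes for which spherical T-duality holds. This leaves a basic question: which cohomology theory does for $\SU(2)$, or for $\SU(n)$, what K-theory does for the circle?

Our answer is elliptic cohomology. We keep the flux in degree 7, for all $n$, but quantise it in connective K-theory. Every integral unimodular T-dual pair of $\SU(2)$-bundles of total dimension at most 12 has such a refinement. We prove two main results.
\begin{itemize}
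\item For each $N\geq2$ this flux twists $\TMF_1(N)$, the cohomology theory of elliptic curves with a point $P$ of order $N$. The T-duality transform is an isomorphism for all dual pairs of $\SU(n)$-bundles precisely when $N\nmid n$, that is, when $nP\neq 0$. There is no hypothesis on the base, and the only primes inverted are those dividing $N$.
\item Any cohomology theory twisted by this flux, multiplicative or not, for which the transform is always an isomorphism has chromatic height at most two at each prime dividing $n$. At the other primes all heights occur. So elliptic cohomology attains the largest possible height, while integral cohomology and complex cobordism are excluded.
\end{itemize}
Both results come from one determinant, attached to a twisted theory through its cubical structure. For $\TMF_1(N)$ a formula of Kiepert identifies it with the $n$th division polynomial at $P$. In heights above two a Weil pairing forces it to vanish. We also construct T-duals and obtain an elliptic version of the dimension-changing duality of \cite{CHU}.

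The closest work in homotopy theory is that of Chatham, Hahn and Yuan \cite{CHY}, which is not concerned with T-duality. They show that $\Sigma^\infty_+BU\IP{6}[x_6^{-1}]$, where $x_6$ is the bottom class, has height two at the prime 2 and all heights at odd primes. In view of our criterion, this is the homotopical content of the case $n=2$ of our height theorem. They also map this ring to elliptic Morava $E$-theories by comparing the sigma orientation with $\SU$-orientations, and we use the same device to construct our twist. Cubical structures entered topology in \cite{AHS}, and their Weil pairings in \cite{AS}.

The sections are arranged as follows. Section \ref{sec:definition} defines T-duality, and Section \ref{sec:existence} constructs T-duals (Theorem \ref{theo:existence}). Section \ref{sec:twisted} introduces the transform and reduces its invertibility to that of a determinant (Theorem \ref{theo:criterion}). The isomorphism in elliptic cohomology (Theorem \ref{theo:elliptic}) is proved in Section \ref{sec:elliptic} and followed by examples in Section \ref{sec:examples}. The bound on the height (Theorem \ref{theo:height}) occupies Section \ref{sec:height}.

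\section{T-duality for $\SU(n)$-bundles}\label{sec:definition}

Throughout, $G=\SU(n)$ with $n\geq 2$, and the base $M$ is a connected CW complex, for instance a manifold. Let $ku$ be connective complex K-theory, with Bott class $\beta\in\pi_2ku$, and put $K_m=\Omega^\infty\Sigma^m ku$. Then $ku^m(X)=[X,K_m]$, we have $\Omega K_{m+1}=K_m$, and there are products $K_l\wedge K_m\to K_{l+m}$. Multiplication by powers of $\beta$ gives identifications
\[K_3=\SU,\qquad K_4=B\SU,\qquad K_6=BU\IP{6},\]
where $BU\IP6$ is the 5-connected cover of $BU$. In particular a class in $ku^6(X)$ has an underlying virtual vector bundle, with $\mathrm{ch}_0=\mathrm{ch}_1=\mathrm{ch}_2=0$.

A \emph{flux} on $X$ is a map $H\colon X\to K_7$. It has an underlying class in $H^7(X;\Z)$, by means of the ring map $ku\to H\Z$. The inclusion $G\to \SU$ is a class $\iota\in ku^3(G)$, and the part of the Poincar\'e line bundle will be played by
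\[\kappa=\iota\times\iota\in ku^6(G\times G).\]
Given two principal $G$-bundles with flux, we name the projections as follows:
\[
\xymatrix@R=14pt{
& E\times_M\hat E\ar[dl]_{p}\ar[dr]^{\hat p}&\\
(E,H)\ar[dr]_{\pi}&&(\hat E,\hat H)\ar[dl]^{\hat\pi}\\
&M&}
\]

\begin{definition}\label{def:dual}
The pairs $(E,H)$ and $(\hat E,\hat H)$ are \emph{T-dual} if there is a homotopy $F$ from $p^*H$ to $\hat p^*\hat H$ with the following property. For each $m\in M$ there are null-homotopies of $H|_{E_m}$ and $\hat H|_{\hat E_m}$ with respect to which the restriction of $F$, now a map
\[G\times G\cong E_m\times\hat E_m\longrightarrow\Omega K_7=K_6,\]
represents $\pm\kappa$. We regard $F$ as part of the data of a T-dual pair.
\end{definition}

This is modelled on the definition for torus bundles in \cite{BRS}. The homotopy replaces the equation $dF=p^*H-\hat p^*\hat H$ of \cite{CHU}, and the condition on the fibres replaces unimodularity. Since $G$ is connected, the points used to identify the fibres with $G$ do not matter. The relation is symmetric and depends only on the homotopy classes of the fluxes.

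\begin{remark}
The image of $\kappa$ in $H^6(G\times G;\Z)$ involves only the generators of degree 3, so for $n\geq3$ it cannot put the fibres in duality, even rationally. The class $\kappa$ itself involves all generators, through the higher components of its Chern character. This is why one degree of flux can serve for all $n$.
\end{remark}

\section{Existence}\label{sec:existence}

A principal $G$-bundle has a characteristic map
\[c=c(E)\colon M\to BG\to B\SU=K_4,\]
which refines $\pm c_2$. The tautological trivialisation of $\pi^*E$ gives a null-homotopy $\psi$ of $\pi^*c$, our substitute for the global angular form. Once $c(m)$ is joined to the base point, $\psi$ restricts on $E_m$ to a map $G\to\Omega K_4=K_3$ representing $\pm\iota$. From now on we omit pull-backs.

Suppose we are given a map $\hat c\colon M\to K_4$ and a null-homotopy $\eta$ of the product $c\hat c\colon M\to K_8$. On $E$ this product has a second null-homotopy, $\psi\hat c$. The difference of the two is a map $\psi\hat c-\eta\colon E\to\Omega K_8=K_7$.

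\begin{definition}
A flux on $E$ has \emph{one leg along the fibres} if it is homotopic to $\psi\hat c-\eta$ for some $\hat c$ and $\eta$.
\end{definition}

This is the analogue of the usual condition for torus bundles \cite{BRS} and of the condition used for frame bundles in \cite{Cav}.

\begin{theorem}[Existence of T-duals]\label{theo:existence}
Let $H=\psi\hat c-\eta$ be a flux on $E$. If $\hat c=c(\hat E)$ for a principal $G$-bundle $\hat E$, then $(E,H)$ is T-dual to $(\hat E,c\hat\psi-\eta)$. Such a bundle exists if $\dim M\leq 2n+1$, and it is determined by $\hat c$ if $\dim M\leq 2n$.
\end{theorem}
\begin{proof}
On $E\times_M\hat E$ consider the two-parameter family $\psi(t)\hat\psi(t')$ of maps to $K_8$. Two sides of this square are constant at the base point, and the other two are $\psi\hat c$ and $c\hat\psi$. So it is a homotopy between these null-homotopies of $c\hat c$, and subtracting $\eta$ gives $F$.

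Over $m\in M$, the triple $(c,\hat c,\eta)$ is a point of the homotopy fibre of the product $K_4\times K_4\to K_8$. This fibre is connected. A path to its base point provides null-homotopies of both fluxes and turns $F$ into the product of the loops $\psi$ and $\hat\psi$, which is $\pm\kappa$.

The last claims follow from obstruction theory, because the fibre $\SU/\SU(n)$ of $BG\to B\SU$ is $2n$-connected.
\end{proof}

For $\SU(2)$ the hypothesis on the flux is automatic, and in low dimensions we recover all integral T-dual pairs. By an \emph{integral unimodular pair} we mean a pair of $\SU(2)$-bundles satisfying Definition \ref{def:dual} with $H\Z$ in place of $ku$.

\begin{proposition}\label{prop:su2}
Let $n=2$.
\begin{enumerate}
\item Every flux has one leg along the fibres.
\item If $\dim M\leq9$, the fluxes of an integral unimodular pair lift to the fluxes of a T-dual pair.
\end{enumerate}
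\end{proposition}
\begin{proof}
(1) The bundle $E$ is the sphere bundle of a complex vector bundle $V$ of rank 2. The pair $(c,\psi)$ defines a class $u\in ku^4(M,E)$, which is a Thom class because $\iota$ generates $\pi_3\SU$. Consider the exact sequence
\[ku^7(M)\to ku^7(E)\stackrel{\delta}{\to}ku^8(M,E)\to ku^8(M).\]
We have $\delta H=u\hat c$ for some $\hat c\in ku^4(M)$, and $c\hat c=0$ by exactness. For any null-homotopy $\eta$ of $c\hat c$, the flux $\psi\hat c-\eta$ also has coboundary $u\hat c$. Hence it differs from $H$ by a class from $ku^7(M)$, which we absorb into $\eta$.

(2) The fibrewise join $J=S(V\oplus\hat V)$ is the double mapping cylinder of $p$ and $\hat p$. An integral unimodular pair therefore defines a class in $H^7(J;\Z)$ which restricts to the given fluxes on $E$ and $\hat E$, and to a generator on each fibre $S^7$. So the Euler class $c_2(V)c_2(\hat V)$ of $J$ vanishes.

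Since $ku^{10}(M)=0$, the cofibre sequence $\Sigma^2ku\to ku\to H\Z$ shows that $ku^8(M)\to H^8(M;\Z)$ is injective and $ku^7(M)\to H^7(M;\Z)$ is surjective. By injectivity, $c(E)c(\hat E)$ has a null-homotopy $\eta$, and Theorem \ref{theo:existence} produces a T-dual pair. Its class in $H^7(J;\Z)$ is again a generator on the fibres. After changing the sign of both fluxes if necessary, it differs from the given class by an element of $H^7(M;\Z)$. By surjectivity, we can remove this difference by changing $\eta$.
\end{proof}

A shortcoming of spherical T-duality for principal bundles is that duals can be missing, since not every class is the second Chern class of an $\SU(2)$-bundle \cite{BEM15}. Having all $\SU(n)$ available gives a remedy.

\begin{corollary}
Let $(E,H)$ be an $\SU(2)$-bundle with flux, and let $2n+1\geq\dim M$. Then $H$ extends to a flux on $E\times_{\SU(2)}\SU(n)$ which has a T-dual.
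\end{corollary}
\begin{proof}
Write $H=\psi\hat c-\eta$. Enlarging the structure group leaves $c$ unchanged and extends $\psi$, so Theorem \ref{theo:existence} applies.
\end{proof}

\section{Twisted cohomology}\label{sec:twisted}

We next introduce the theories in which T-duality can be tested. We use parametrised spectra as in \cite{ABG}.

\begin{definition}
A \emph{twisted theory} is a spectrum $A$ with an action of the loop space $K_6=\Omega K_7$ or, equivalently, a parametrised spectrum $\mathcal A$ over $K_7$ with fibre $A$. The \emph{twisted cohomology} $A^k(X,H)$ is $\pi_{-k}$ of the spectrum of sections of $H^*\mathcal A$.

A \emph{twisted ring} is a complex orientable $E_\infty$ ring spectrum $R$ with a loop map $\theta\colon K_6\to\GL_1R$.
\end{definition}

Every module over a twisted ring is a twisted theory. For $v\in ku^6(X)$ we obtain a unit $\theta(v)\in R^0(X)$, and $\theta(v+w)=\theta(v)\theta(w)$.

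The vertical tangent bundle of a principal bundle is trivialised by the group action. Fibrewise Atiyah duality therefore provides an integration map $\hat p_*$ in every twisted theory, with no need for an orientation \cite{ABG}. For a T-dual pair, $F$ identifies the two twists on $E\times_M\hat E$, and we obtain the \emph{T-duality transform}
\[\tau_F=\hat p_*\circ F\circ p^*\colon A^k(E,H)\longrightarrow A^{k-(n^2-1)}(\hat E,\hat H).\]

\begin{definition}
A twisted theory \emph{has T-duality for $\SU(n)$} if $\tau_F$ is an isomorphism for every T-dual pair of $\SU(n)$-bundles over every base.
\end{definition}

As for circle bundles \cite{BS}, this can be checked over a point. Let
\[\Phi_A\colon G_+\wedge A\longrightarrow \mathrm{Map}(G_+,A)\]
be adjoint to the composite $(G\times G)_+\wedge A\stackrel{\kappa}{\to}(K_6)_+\wedge A\to A$.

\begin{lemma}\label{lem:point}
A twisted theory has T-duality for $\SU(n)$ if and only if $\Phi_A$ is an equivalence. In that case $X\wedge A$ has T-duality for $\SU(n)$ for every spectrum $X$.
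\end{lemma}
\begin{proof}
The three operations defining $\tau_F$ commute with base change. So $\tau_F$ is obtained by taking sections of a map of parametrised spectra over $M$, whose fibre at $m$ is the transform for $E_m$ and $\hat E_m$. It is an isomorphism if all these are equivalences.

On a fibre we may assume that the fluxes vanish and $F=\pm\kappa$. Inversion on $G$ changes the sign of $\iota$, so we may take $F=\kappa$, and this case occurs over $M=\mathrm{pt}$. Atiyah duality for the framed manifold $G$ identifies cohomology with homology, naturally in the parametrised coefficients, and it identifies integration with the map to the homology of a point. It therefore turns the transform into a suspension of $\Phi_A$. Finally, $\Phi_{X\wedge A}=X\wedge\Phi_A$, since $G$ is a finite complex.
\end{proof}

Now let $(R,\theta)$ be a twisted ring. Choose a complex orientation $x\in R^2(\CP^\infty)$ and write $x\oplus y$ for its formal group law. Let $\xi\in ku^2(\CP^\infty)$ satisfy $\beta\xi=L-1$, where $L$ is the tautological line bundle, and put
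\[s(x,y,z)=\theta(\xi\times\xi\times\xi)\in R^0((\CP^\infty)^3)\subset \pi_*R[[x,y,z]].\]
This series is a \emph{cubical structure} \cite{AHS}: it is symmetric, $s(0,y,z)=1$, and
\begin{equation}\label{eq:cocycle}
s(x\oplus y,w,z)\,s(x,y,z)=s(x,y\oplus w,z)\,s(y,w,z).
\end{equation}
Indeed, $(L_1-1)(L_2-1)(L_3-1)$ satisfies the additive versions of these identities, and $ku^6$ of a product of copies of $\CP^\infty$ injects into its K-theory.

\begin{definition}
For a cubical structure $s$ we set
\[g(x,y)=\frac{\partial s}{\partial z}(x,y,0)=\sum_{i,j\geq1}g_{ij}x^iy^j,\qquad D_n=\det(g_{ij})_{1\leq i,j\leq n-1}.\]
\end{definition}

For a twisted ring, $g_{ij}\in\pi_{2(i+j+1)}R$ and $D_n\in\pi_{2(n^2-1)}R$. A change of coordinate $x\mapsto x+O(x^2)$ multiplies the matrix on both sides by unitriangular matrices, so $D_n$ does not depend on the orientation.

\begin{theorem}\label{theo:criterion}
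A module $A$ over a twisted ring $(R,\theta)$ has T-duality for $\SU(n)$ if and only if $D_n$ acts bijectively on $\pi_*A$.
\end{theorem}
\begin{proof}
We first recall the homology of $G$. For a line $l\subset\C^n$ and $\lambda\in S^1$, let $r(\lambda,l)$ act as $\lambda$ on $l$ and as the identity on $l^\perp$. Fixing a line $l_0$, we get
\[\rho\colon\Sigma\CP^{n-1}\to G,\qquad(\lambda,l)\mapsto r(\lambda,l)\,r(\lambda,l_0)^{-1}.\]
The Pontryagin ring $H_*(G;\Z)$ is the exterior algebra on $\rho_*\tilde H_*(\Sigma\CP^{n-1};\Z)$ \cite[Chapter IV]{SE}. The same then holds for $MU_*(G)$, because the Atiyah--Hirzebruch spectral sequence collapses and the relations can be checked rationally. By base change,
\[R_*(G)=\Lambda(e_1,\dots,e_{n-1}),\]
where the $e_i$ are the images of the basis dual to the suspensions of $x,\dots,x^{n-1}$. They are primitive, since they come from a suspension. The dual Hopf algebra $R^*(G)$ is the exterior algebra on its primitives, which have a basis $y_1,\dots,y_{n-1}$ dual to the $e_i$.

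The map $\Phi_R$ induces the slant product with $\theta(\kappa)\in R^0(G\times G)$, which we denote by $\phi\colon R_*(G)\to R^{-*}(G)$. As $G\to\SU$ is a homomorphism, $\kappa$ is additive in each variable, and so $\theta(\kappa)$ is multiplicative in each variable. This says that $\phi$ is a map of Hopf algebras. In particular $\phi(e_i)$ is primitive, and its coefficients in the basis $y_j$ are read off from $(\rho\times\rho)^*\theta(\kappa)$.

Used as a clutching function, $\rho$ defines the class $\pm(L-1)\times(L-1)$ on $\CP^1\wedge\CP^{n-1}$. So $\rho^*\iota$ is the suspension of $\pm\xi$, and $(\rho\times\rho)^*\kappa$ is pulled back from the class $\pm\,\xi\times\xi\times\xi$ on
\[\Sigma\CP^{n-1}\wedge\Sigma\CP^{n-1}\cong\CP^{n-1}\wedge\CP^{n-1}\wedge\CP^1.\]
The cohomology of this smash product injects into that of the Cartesian product. There $z^2=0$, so the value of $\theta$ on this class is $s(x,y,z)^{\pm1}=1\pm z\,g(x,y)$. Hence, up to an overall sign,
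\[\phi(e_i)=\sum_{j=1}^{n-1}g_{ij}\,y_j,\]
and $\phi$ is the direct sum of the exterior powers of $(g_{ij})$.

Thus $\Phi_R$ is a map between finite free $R$-modules, and $\Phi_A=\Phi_R\wedge_RA$ is given by the same matrices acting on $\pi_*A$. The top exterior power is $\pm D_n$, which proves necessity. Conversely, if $D_n$ acts bijectively, then $\pi_*A$ is a module over $\pi_*R[D_n^{-1}]$, and over this ring all the matrices are invertible.
\end{proof}

\section{The isomorphism of twisted elliptic cohomologies}\label{sec:elliptic}

We now turn to the main example. Fix $N\geq2$ and let $R=\TMF_1(N)$. We write $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ for the Weierstrass functions of a lattice, and $MU\IP6$ for the Thom spectrum of $K_6$. We use the following known results.

\begin{enumerate}
\item[(E1)] $R$ is an $E_\infty$ algebra over $\mathrm{tmf}$, and $\pi_*R$ is even, torsion-free and Landweber exact. The ring $\pi_*R$ classifies triples $(C,\omega,P)$ consisting of an elliptic curve over a $\Z[1/N]$-algebra, a nowhere vanishing invariant differential and a point of exact order $N$. Complex orientations of $R$ are the homogeneous formal coordinates $t$ on the universal curve with $dt=\omega$ at the origin \cite{DFHH,Mei}.
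\item[(E2)] There is an $E_\infty$ map $MU\IP6\to M\mathrm{String}\to\mathrm{tmf}$, the sigma orientation. Rationally, its Thom class for a bundle with Chern roots $z_i$ is $\prod\sigma(z_i)/z_i$ times the ordinary one \cite{AHR}, \cite[Chapter 10]{DFHH}.
\item[(E3)] Every complex orientation of an $E_2$ ring spectrum with no odd homotopy groups is represented by an $E_2$ map from $MU$ \cite{CM}.
\item[(E4)] The division polynomial $\Psi_n$ of a Weierstrass curve is a polynomial over $\Z$ in the coordinates and the coefficients of the curve. Over any field it vanishes at a point $P\neq0$ exactly when $nP=0$ \cite[Exercises 3.7 and 6.15]{Sil}. Over $\C$ it satisfies Kiepert's formula \cite{Kie}, \cite[Chapter XX]{WW}:
\begin{equation}\label{eq:kiepert}
\pm\Psi_n(z)=\frac{\sigma(nz)}{\sigma(z)^{n^2}}
=\det\left(-\frac{\wp^{(i+j-1)}(z)}{i!\,j!}\right)_{1\leq i,j\leq n-1}.
\end{equation}
\end{enumerate}
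Elements of $\pi_*R\otimes\Q$ are modular forms, so they are determined by their values on the complex triples $(\C/\Lambda,dz,P)$. The rational first Chern class corresponds to the coordinate $z$.

The twist will be a quotient of two orientations.

\begin{lemma}\label{lem:ratio}
Let $R'$ be an $E_\infty$ ring spectrum, and let $U$ and $U'$ be the Thom classes defined by two $E_2$ maps $MU\IP6\to R'$. Then there is a loop map $\theta\colon K_6\to\GL_1R'$ with $U(v)=\theta(v)U'(v)$ for all $v\in ku^6(X)$.
\end{lemma}
\begin{proof}
By the universal property of Thom spectra \cite{AB}, an $E_2$ map $MU\IP6\to R'$ is a null-homotopy, through double loop maps, of $K_6\to BU\to B\GL_1R'$. The underlying null-homotopy is the Thom class. Two such null-homotopies differ by a double loop map $K_6\to\Omega B\GL_1R'=\GL_1R'$.
\end{proof}

\begin{proposition}\label{prop:twist}
There is a loop map $\theta\colon K_6\to\GL_1\TMF_1(N)$ which is given rationally by
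\begin{equation}\label{eq:twist}
\theta(v)=\exp\Big(-\sum_{k\geq3}\wp^{(k-2)}(P)\,\mathrm{ch}_k(v)\Big).
\end{equation}
\end{proposition}
\begin{proof}
Since $NP=0$, Abel's theorem shows that the line bundle of the divisor $N(-P)-N(0)$ on the universal curve is pulled back from the base. Its restriction to the zero section is trivialised by $\omega$. So there is a unique function $f$ with this divisor such that $f=t^{-N}(1+O(t))$, for $t$ as in (E1). As $N$ is invertible, the binomial series defines a homogeneous coordinate
\[\varphi=t\,(t^Nf)^{-1/N}.\]
This is the coordinate underlying Hirzebruch's elliptic genus of level $N$ \cite{Hir,Mei}. By (E3) it gives an $E_2$ map $MU\IP6\to MU\to R$. Let $\theta$ be the quotient of the sigma orientation by this one, as in Lemma \ref{lem:ratio}. Rationally, $\theta$ is the multiplicative characteristic class of the series $\sigma(z)/\varphi(z)$.

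On a complex curve, $f(z)\sigma(z)^N/\sigma(z+P)^N$ is entire and has no zeros. The second derivative of its logarithm is an entire elliptic function, hence constant. Therefore
\[\log\frac{\sigma(z)}{\varphi(z)}=\log\sigma(z+P)+(\text{a polynomial of degree at most }2).\]
The polynomial does not contribute to $\theta(v)$, because $\mathrm{ch}_k(v)=0$ for $k\leq2$. Since $(\log\sigma)''=-\wp$, Taylor expansion gives \eqref{eq:twist}.
\end{proof}

\begin{remark}
Senger has shown that the level $N$ genus is even an $E_\infty$ map \cite{Sen}. We do not need this stronger statement.
\end{remark}

\begin{theorem}\label{theo:elliptic}
Let $n,N\geq2$, and twist $\TMF_1(N)$ as in Proposition \ref{prop:twist}. Then $D_n=\pm\Psi_n(P)$. Consequently, if $N\nmid n$, the transform
\[\tau_F\colon\TMF_1(N)^k(E,H)\longrightarrow\TMF_1(N)^{k-(n^2-1)}(\hat E,\hat H)\]
is an isomorphism for every T-dual pair of $\SU(n)$-bundles over every base. If $N\mid n$, it fails to be an isomorphism already over a point.
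\end{theorem}
\begin{proof}
As $\pi_*R$ is torsion-free, we may compute $D_n$ rationally, in the coordinate $z$. Applying \eqref{eq:twist} to $(L_1-1)(L_2-1)(L_3-1)$ gives
\[s(z_1,z_2,z_3)=\frac{\sigma(P+z_1+z_2+z_3)\,\prod_i\sigma(P+z_i)}{\sigma(P)\,\prod_{i<j}\sigma(P+z_i+z_j)}.\]
Differentiating at $z_3=0$, we find
\begin{align*}
g(z_1,z_2)&=\zeta(P+z_1+z_2)-\zeta(P+z_1)-\zeta(P+z_2)+\zeta(P)\\
&=-\sum_{i,j\geq1}\frac{\wp^{(i+j-1)}(P)}{i!\,j!}\,z_1^iz_2^j.
\end{align*}
So $D_n=\pm\Psi_n(P)$ by \eqref{eq:kiepert}.

The point $P$ has order $N$ over every residue field of $\pi_*R$. If $N\nmid n$, then (E4) shows that $\Psi_n(P)$ lies in no prime ideal, so it is a unit. If $N\mid n$, it is zero. Both conclusions now follow from Theorem \ref{theo:criterion} and Lemma \ref{lem:point}.
\end{proof}

\subsection{Dimension change}

The same twist applies to the sphere bundles of \cite{CHU}. Let $E$ and $\hat E$ be the unit sphere bundles of complex vector bundles of ranks $a,b\geq1$, and suppose that $k=a+b-1\geq3$. Fluxes are now maps to $K_{2k+1}$. We call $(E,H)$ and $(\hat E,\hat H)$ T-dual if there is a homotopy $F$ from $p^*H$ to $\hat p^*\hat H$ which restricts on the fibres to a generator of
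\[ku^{2k}(S^{2a-1}\times S^{2b-1})=\Z.\]
The proof of Theorem \ref{theo:existence} constructs such a pair from any null-homotopy of the product of the two Euler classes in $ku$. We twist by $\beta^{k-3}H$ and $\beta^{k-3}\hat H$, and integrate using the complex orientation.

\begin{proposition}
For every such pair, $\tau_F$ is an isomorphism of degree $-(2a-1)$ in the twisted theory $\TMF_1(N)[1/\wp^{(k-2)}(P)]$.
\end{proposition}
\begin{proof}
A generator of $\pi_{2k}K_6$ has $\mathrm{ch}_k=\pm1$. By \eqref{eq:twist}, its image under $\theta$ is $\pm\wp^{(k-2)}(P)\in\pi_{2k}R$. On a fibre the kernel is therefore $1\pm\wp^{(k-2)}(P)\,\nu\times\hat\nu$, where $\nu$ and $\hat\nu$ generate the reduced cohomology of the two spheres. The slant product with this class sends the class of a point to $1$, and the fundamental class to $\pm\wp^{(k-2)}(P)\hat\nu$. So it is an isomorphism, and we conclude as in Lemma \ref{lem:point}.
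\end{proof}

For $N\geq3$ this localisation inverts no further primes. Indeed, on the Tate curve over $\Z[1/N]((q^{1/N}))$ with $P=q^{1/N}$, the form $\wp^{(k-2)}(P)$ has leading term $q^{1/N}$ and is a unit.

\section{Examples}\label{sec:examples}

\begin{example}[Level 3]
The universal curve for $\TMF_1(3)$ is $y^2+a_1xy+a_3y=x^3$, with $P=(0,0)$ and discriminant $a_3^3(a_1^3-27a_3)$. Here $D_2=\pm\wp'(P)=\pm a_3$, which is a unit of degree 6. So the duality of \cite{BEM15} holds in $\TMF_1(3)$, and $a_3$ plays the part that the Bott class plays for circle bundles. By Proposition \ref{prop:su2}, this covers all integral unimodular pairs with $\dim E\leq12$.

The same theory has T-duality for all $\SU(n)$ with $3\nmid n$. Since $\wp''(P)=a_1a_3$, the duality between $S^3$-bundles and $S^5$-bundles with 9-flux holds in $\TMF_1(3)[a_1^{-1}]$.
\end{example}

\begin{example}
Let $E_{i,j}$ be the $\SU(2)$-bundle over $S^4$ with $c_2=i$ and with $j$ units of flux in $ku^7(E)=\Z$. It is T-dual to $E_{j,i}$. For $i,j\neq0$ and $R=\TMF_1(3)$, the only differential in the Atiyah--Hirzebruch spectral sequence goes from $H^0$ to $H^7$, and it is multiplication by $\pm ja_3$. Up to shifts, the even and odd twisted groups are $\pi_*R/i$ and $\pi_*R/j$. They are torsion groups, and T-duality exchanges them.

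For $N=2$ we have $\wp'(P)=0$, so the flux does not twist these spaces at all. The dual spaces $E_{1,0}=S^7$ and $E_{0,1}=S^4\times S^3$ then have free cohomology of ranks 2 and 4. In this case no other choice of transform could repair the duality.
\end{example}

\begin{example}
For $m>n$, the Stiefel manifold $\hat E=\SU(m)/\SU(m-n)$ is a principal $\SU(n)$-bundle over
\[M=\SU(m)/(\SU(n)\times\SU(m-n)).\]
By Theorem \ref{theo:existence}, $(\hat E,0)$ is T-dual to $M\times\SU(n)$ with flux $\pm c(\hat E)\times\iota$. If $N\nmid n$, the twisted $\TMF_1(N)$-cohomology of this product is therefore free of rank $2^n$, independently of $m$.
\end{example}

Lemma \ref{lem:ratio} and (E3) also let us divide one complex orientation by another. This gives the two degenerations of Theorem \ref{theo:elliptic}.

\begin{example}[K-theory]
Let $R=KU[q^{\pm1},(1-q)^{-1}]$, with $q$ of degree zero, and let $\theta$ be the multiplicative class of $(1-qL)/(1-q)$. Up to exponentials of quadratic polynomials, this is the computation above with $\sigma(z)=2\sinh(z/2)$ and $q=e^P$. The limit of \eqref{eq:kiepert} gives
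\[D_n=\pm\beta^{n^2-1}q^{n(n-1)/2}\,\frac{1-q^n}{(1-q)^{n^2}}.\]
So an $R$-module has T-duality for $\SU(n)$ exactly when $1-q^n$ acts invertibly.
\end{example}

\begin{example}[Ordinary cohomology]\label{ex:ordinary}
Let $R=H\Z[u^{\pm1}]$, with $u$ of degree 2, and let $\theta$ be the multiplicative class of $1+ux$, that is, the total Chern class. Then
\[g_{ij}=(-1)^{i+j}\binom{i+j}{i}u^{i+j+1}.\]
Let $Q$ be the unitriangular matrix with entries $\binom{i}{k}$, for $1\leq i,k\leq n-1$, and let $\varepsilon$ be the column vector with entries $(-1)^{k-1}$. All entries of $Q\varepsilon$ equal 1, so Vandermonde's identity shows that $Q(1+\varepsilon\varepsilon^T)Q^T$ has entries $\binom{i+j}{i}$. Its determinant is $1+\varepsilon^T\varepsilon=n$. Hence
\[D_n=n\,u^{n^2-1},\]
and T-duality for $\SU(n)$ holds with coefficients in $\Z[1/n]$.
\end{example}

\section{The height of a theory with T-duality}\label{sec:height}

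In the last example we had to invert $n$, whereas elliptic cohomology retains the primes dividing $n$. We now show that no other twist of ordinary cohomology does better, and that elliptic cohomology is as far as one can go.

Fix a prime $\ell$. Let $K(h)$ be the Morava K-theory of height $h$ at $\ell$, with $K(0)=H\Q$ and $K(\infty)=H\mathbb F_\ell$.

\begin{theorem}\label{theo:height}
Let $n\geq2$ and $0\leq h\leq\infty$. There is a twisted theory $A$ which has T-duality for $\SU(n)$ and satisfies $K(h)\wedge A\neq0$ if and only if $\ell\nmid n$ or $h\leq2$. When it exists, $A$ can be taken to be a twisted ring.
\end{theorem}

The heart of the proof is algebraic. We write $[j]x$ for the $j$-series of a formal group law.

\begin{proposition}\label{prop:vanishing}
Let $\Bbbk$ be a field of characteristic $\ell$, and let $s$ be a cubical structure for a formal group law over $\Bbbk$ with $[\ell]x\equiv0\bmod x^{\ell^3}$. Then $D_n=0$ whenever $\ell\mid n$.
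\end{proposition}

We prepare the proof with two lemmas, under the hypotheses of the proposition. We use two results of Lazard \cite{Laz}. First, after a change of coordinate $x\mapsto x+O(x^2)$ we may assume that
\begin{equation}\label{eq:additive}
x\oplus y=x+y+(\text{terms of degree greater than }\ell).
\end{equation}
Second, a homogeneous symmetric 2-cocycle of degree $\ell$ for the additive law is a multiple of
\[C_\ell(x,y)=\tfrac1\ell\big((x+y)^\ell-x^\ell-y^\ell\big).\]

Let $\partial$ be the invariant derivation, so that $\partial f(x)$ is the coefficient of $y$ in $f(x\oplus y)$. It is a unit multiple of $d/dx$. The operator $\partial^\ell$ is again an invariant derivation, hence equals $(\partial^\ell x)(0)\,\partial$. This constant is the coefficient of $x_1\cdots x_\ell$ in $x_1\oplus\dots\oplus x_\ell$, which vanishes by \eqref{eq:additive}. So $\partial^\ell=0$.

\begin{lemma}\label{lem:weil}
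The series $a(x)=\sum_{j=1}^{\ell-1}g(x,[j]x)$ is divisible by $x^{\ell^2}$.
\end{lemma}
\begin{proof}
We work modulo the $\ell^3$th powers of all variables. This is compatible with $\oplus$ and $\partial$, and it makes $[\ell]$ vanish. Put
\[B(x,y)=\prod_{j=1}^{\ell-1}s(x,[j]x,y).\]
We claim that
\begin{align}
B(y\oplus y',x)&=B(y,x)B(y',x)\,s(x,y,y')^{-\ell},\label{eq:B1}\\
B(x,y\oplus y')&=B(x,y)B(x,y')\,s(x,y,y')^{-\ell}.\label{eq:B2}
\end{align}

For fixed $x$, the symmetric 2-cocycle $s(\cdot,\cdot,x)$ defines an Abelian extension of the group generated under $\oplus$ by $y$ and $y'$. It has a section $T$ with $T(0)=1$ and
\[T(y)T(y')=s(y,y',x)\,T(y\oplus y').\]
We have $T(y)^\ell=B(y,x)T([\ell]y)=B(y,x)$, and similarly for $y'$ and $y\oplus y'$. Raising the displayed equation to the power $\ell$ gives \eqref{eq:B1}.

Next, the expression
\[\frac{s(x_1\oplus x_2,x_3,x_4)}{s(x_1,x_3,x_4)\,s(x_2,x_3,x_4)}\]
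is symmetric in $x_1,x_2$ and in $x_3,x_4$. By \eqref{eq:cocycle} it is invariant under cyclic permutation of $x_1,x_2,x_3$. So it is symmetric in all four variables, and therefore
\[\frac{s(x,[j]x,y\oplus y')}{s(x,[j]x,y)\,s(x,[j]x,y')}=\frac{s([j+1]x,y,y')}{s([j]x,y,y')\,s(x,y,y')}.\]
The product over $1\leq j\leq\ell-1$ telescopes to \eqref{eq:B2}.

It follows that the Weil pairing $e(x,y)=B(x,y)/B(y,x)$, compare \cite{AS}, satisfies
\[e(x,y\oplus y')=e(x,y)\,e(x,y').\]
Since $s-1$ is divisible by each variable, $B(y,x)=1+O(y^2)$, and so $e(x,y)=1+a(x)y+O(y^2)$. Taking the coefficient of $y'$ above, we get $\partial_ye=a(x)e$, where $\partial_y$ is $\partial$ acting on the variable $y$. Hence
\[0=\partial_y^\ell e=a(x)^\ell e.\]
As $e$ is a unit, $a(x)^\ell$ is divisible by $x^{\ell^3}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:coefficient}
We have $g_{\ell-1,1}=0$.
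\end{lemma}
\begin{proof}
Differentiating \eqref{eq:cocycle} at $z=0$ gives
\begin{equation}\label{eq:gcocycle}
g(x\oplus y,w)+g(x,y)=g(x,y\oplus w)+g(y,w).
\end{equation}
By \eqref{eq:additive}, the part of $g$ of degree $\ell$ is a symmetric 2-cocycle for the additive law, so it equals $g_{\ell-1,1}C_\ell$. Also $[j]x\equiv jx\bmod x^{\ell+1}$. The coefficient of $x^\ell$ in $a(x)$ is therefore
\[g_{\ell-1,1}\sum_{j=1}^{\ell-1}C_\ell(1,j)=g_{\ell-1,1}(\ell^{\ell-1}-1)=-g_{\ell-1,1},\]
and it vanishes by Lemma \ref{lem:weil}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Let $\mathcal D$ be the continuous dual of $\Bbbk[[x]]$. It is a commutative algebra, with product dual to $\oplus$ and unit given by evaluation at 0. Let $\mathcal D^+$ be the ideal of functionals which vanish on constants, and let $\delta\in\mathcal D^+$ extract the coefficient of $x$. Multiplication by $\delta$ is dual to $\partial$, so $\delta^\ell=0$.

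Define a symmetric bilinear form on $\mathcal D^+$ by $\IP{u,v}=(u\otimes v)(g)$. Evaluating $u\otimes v\otimes w$ on \eqref{eq:gcocycle} gives
\begin{equation}\label{eq:invariant}
\IP{uv,w}=\IP{u,vw}\qquad\text{for }u,v,w\in\mathcal D^+.
\end{equation}
We claim that $\IP{\delta^{\ell-1}u,\delta v}=0$ for all $u,v\in\mathcal D$. If $u$ or $v$ lies in $\mathcal D^+$, this follows from \eqref{eq:invariant} and $\delta^\ell=0$. The remaining case is $u=v=1$, where \eqref{eq:additive} and Lemma \ref{lem:coefficient} give
\[\IP{\delta^{\ell-1},\delta}=(\ell-1)!\,g_{\ell-1,1}=0.\]

Write $n=\ell m$, and let $W\subset\mathcal D$ be the dual of $\Bbbk[x]/(x^n)$. The derivation $\partial$ descends to $\Bbbk[x]/(x^n)$, where its kernel is spanned by $1,x^\ell,\dots,x^{\ell(m-1)}$. So $\delta$ preserves $W$ and acts on it with $m$ Jordan blocks. Each has size at most $\ell$, hence exactly $\ell$. Thus
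\[\dim\delta^{\ell-1}W=m,\qquad\dim\delta W=n-m.\]
These are orthogonal subspaces of $W\cap\mathcal D^+$, which has dimension $n-1$, and their dimensions add up to $n$. The form on $W\cap\mathcal D^+$ is therefore degenerate. Its matrix is $(g_{ij})_{1\leq i,j\leq n-1}$, so $D_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:height}]
Let $S=MU\wedge\Sigma^\infty_+K_6$. This is a twisted ring, with the tautological map $K_6\to\GL_1S$.

\smallskip\noindent
\emph{Case 1: $\ell\mid n$ and $h\geq3$.} Suppose that $A$ has T-duality for $\SU(n)$. By Lemma \ref{lem:point}, so does $A'=MU\wedge K(h)\wedge A$. The actions of $MU$ on the first factor and of $K_6$ on the last make $A'$ an $S$-module. By Theorem \ref{theo:criterion}, $D_n\in\pi_*S$ acts bijectively on $\pi_*A'$.

Let $I\subset\pi_{\mathrm{even}}S$ be the ideal generated by the coefficients of $x,\dots,x^{\ell^3-1}$ in the $\ell$-series of $MU$. The first of these is $\ell$. Over $\pi_*(MU\wedge K(h))$ the formal group law of $MU$ is isomorphic to that of $K(h)$, so all these coefficients vanish there. Hence $I$ annihilates $\pi_*A'$.

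By Proposition \ref{prop:vanishing}, $D_n$ vanishes in the residue field of every prime ideal containing $I$. So some power of $D_n$ lies in $I$, and $D_n$ acts on $\pi_*A'$ both bijectively and nilpotently. Thus $A'=0$. Since $MU\wedge K(h)$ is a nonempty wedge of suspensions of $K(h)$, we conclude that $K(h)\wedge A=0$.

\smallskip\noindent
\emph{Case 2: $h\leq2$.} Take $A=\TMF_1(N)$, for a prime $N$ not dividing $\ell n$. It has T-duality by Theorem \ref{theo:elliptic}. We have $K(h)\wedge A\neq0$ by Landweber exactness, because there are ordinary and supersingular curves with a point of order $N$ over $\overline{\mathbb F}_\ell$.

\smallskip\noindent
\emph{Case 3: $\ell\nmid n$.} Let $R=MU\wedge\Sigma^\infty_+BU$, twisted by $K_6\to BU\to\GL_1R$. Then $\pi_*R=MU_*[b_1,b_2,\dots]$, and $\theta$ is the multiplicative class of $1+\sum b_ix^i$. If we set $MU_{>0}$ and $b_2,b_3,\dots$ to zero, we obtain the cubical structure of Example \ref{ex:ordinary}. So the coefficient of $b_1^{n^2-1}$ in $D_n$ is $n$. This is a unit modulo $\ell$, and hence $D_n$ is not nilpotent in the polynomial ring
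\[K(h)_*R=K(h)_*(MU)[b_1,b_2,\dots].\]
Therefore $A=R[D_n^{-1}]$ satisfies $K(h)\wedge A\neq0$, and it has T-duality by Theorem \ref{theo:criterion}.
\end{proof}

Asking for all the groups at once leaves exactly the heights of elliptic curves.

\begin{corollary}\label{cor:all}
A twisted theory with T-duality for every $\SU(n)$ is $K(h)$-acyclic for $3\leq h\leq\infty$ at every prime. There is a twisted ring with T-duality for every $\SU(n)$ which is not $K(h)$-acyclic for any $h\leq2$ at any prime.
\end{corollary}
\begin{proof}
The first claim is the case $n=\ell$ of the theorem. For the second, take $S[D_2^{-1},D_3^{-1},\dots]$. We must show that no product $D_2\cdots D_m$ is nilpotent in $K(h)_*S$. Choose a prime $N>\max(m,\ell)$. A complex orientation and the twist $\theta$ define a map of homotopy ring spectra $S\to\TMF_1(N)$ which preserves the cubical structures. By Theorem \ref{theo:elliptic}, it sends $D_2\cdots D_m$ to a unit in the nonzero ring $K(h)_*\TMF_1(N)$.
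\end{proof}

\section{Outlook}

We close with three points which our methods do not settle.

\begin{question}
Is the twist \eqref{eq:twist} defined when $P$ has infinite order?
\end{question}

The formula makes sense for every $P\neq0$, but we used $NP=0$ to realise it by a loop map. A twist over the universal punctured elliptic curve would have T-duality for $\SU(n)$ away from the $n$-torsion points. Removing all torsion points would then give a geometric replacement for the ring in Corollary \ref{cor:all}.

\begin{question}
What replaces the division polynomial for other compact groups?
\end{question}

Representations of two simply connected groups define a kernel by pulling back $\kappa$. For two groups of the same rank one can ask when this kernel is invertible in elliptic cohomology. The answer might also suggest which fluxes are dualisable, since for $n\geq3$ we have only constructed duals of fluxes with one leg along the fibres.

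\begin{question}
Is Theorem \ref{theo:elliptic} induced by an equivalence of field theories?
\end{question}

Cavalcanti, Heemskerk and Uribe ask whether spherical T-duals have related physical theories \cite{CHU}. According to the conjectures of Stolz and Teichner \cite{ST}, elliptic cohomology classifies families of two-dimensional supersymmetric field theories up to deformation. A version of those conjectures with twists and level structures would turn our isomorphism into a correspondence between such families over $E$ and over $\hat E$. We do not know how to construct this correspondence directly.

\begin{thebibliography}{99}

\bibitem{ABG} M.~Ando, A.~J. Blumberg and D.~Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem{AHR} M.~Ando, M.~J. Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

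\bibitem{AHS} M.~Ando, M.~J. Hopkins and N.~P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001), 595--687.

\bibitem{AS} M.~Ando and N.~P. Strickland, \emph{Weil pairings and Morava K-theory}, Topology \textbf{40} (2001), 127--156.

\bibitem{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem{BEM04} P.~Bouwknegt, J.~Evslin and V.~Mathai, \emph{T-duality: topology change from $H$-flux}, Comm. Math. Phys. \textbf{249} (2004), 383--415.

\bibitem{BEM15} P.~Bouwknegt, J.~Evslin and V.~Mathai, \emph{Spherical T-duality}, Comm. Math. Phys. \textbf{337} (2015), 909--954.

\bibitem{BRS} U.~Bunke, P.~Rumpf and T.~Schick, \emph{The topology of T-duality for $T^n$-bundles}, Rev. Math. Phys. \textbf{18} (2006), 1103--1154.

\bibitem{BS} U.~Bunke and T.~Schick, \emph{On the topology of T-duality}, Rev. Math. Phys. \textbf{17} (2005), 77--112.

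\bibitem{Cav} G.~R. Cavalcanti, \emph{T-duality for transgressive fibrations}, arXiv:2503.20143.

\bibitem{CHU} G.~R. Cavalcanti, B.~Heemskerk and B.~Uribe, \emph{Spherical T-duality: dimension change from higher degree $H$-flux}, arXiv preprint, May 2024.

\bibitem{CM} S.~G. Chadwick and M.~A. Mandell, \emph{$E_n$ genera}, Geom. Topol. \textbf{19} (2015), 3193--3232.

\bibitem{CHY} H.~Chatham, J.~Hahn and A.~Yuan, \emph{Wilson spaces, Snaith constructions, and elliptic orientations}, arXiv:1910.04616.

\bibitem{DFHH} C.~L. Douglas, J.~Francis, A.~G. Henriques and M.~A. Hill (eds.), \emph{Topological modular forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem{Hir} F.~Hirzebruch, \emph{Elliptic genera of level $N$ for complex manifolds}, in: Differential geometrical methods in theoretical physics, Kluwer, 1988, 37--63.

\bibitem{Kie} L.~Kiepert, \emph{Wirkliche Ausf\"uhrung der ganzzahligen Multiplication der elliptischen Functionen}, J. Reine Angew. Math. \textbf{76} (1873), 21--33.

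\bibitem{Laz} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem{LSW} J.~A. Lind, H.~Sati and C.~Westerland, \emph{Twisted iterated algebraic K-theory and topological T-duality for sphere bundles}, Ann. K-Theory \textbf{5} (2020), 1--42.

\bibitem{MMS} L.~Macdonald, V.~Mathai and H.~Saratchandran, \emph{On the Chern character in higher twisted K-theory and spherical T-duality}, arXiv:2007.02507.

\bibitem{Mei} L.~Meier, \emph{Connective models for topological modular forms of level $n$}, arXiv:2104.12649.

\bibitem{Sen} A.~Senger, \emph{Obstruction theory and the level $n$ elliptic genus}, arXiv:2203.13743.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{SE} N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50, Princeton Univ. Press, 1962.

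\bibitem{ST} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. \textbf{83}, Amer. Math. Soc., 2011, 279--340.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
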